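# Exact Spectra of Truncated and Repeatedly Truncated Gaussian $1/f^{\alpha}$ Noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the power spectrum of Gaussian $1/f^\alpha$ noise, $1<\alpha<3$, after amplitude truncation at arbitrary levels. Choi and Fuchikami argued that truncation at $\pm a$ produces a corner frequency $f_{\rm c}\propto a^{-2/(\alpha-1)}$, and that repeated truncation converges to $1/f$ noise. We prove an asymptotic formula whose relative error tends to zero uniformly in both levels. It gives the whole crossover curve, the constant in $f_{\rm c}$, and a second corner frequency for strongly asymmetrical truncation. We also find the limit of repeated truncation, which is in general not $1/f$. For the transformation ${\rm sgn}[x]$ with exact re-Gaussianization, it is $f^{-1}(\log f)^{-0.348\ldots}$. When five signals are averaged at each step, $1/f^2$ noise tends to $f^{-0.719\ldots}$. A $1/f$ limit is obtained from ${\rm sgn}[x-d]$ with a tuned threshold $d\approx0.81$. These limit laws hold up to bounded modulating factors.

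KEYWORDS: 1/f fluctuation, amplitude truncation, crossover, stable distribution, Schröder equation

## §1. Introduction

Power spectra of the form $1/f^\alpha$ occur in many physical systems [1]. Diffusion and simple relaxation give $\alpha=2$, so one looks for mechanisms that lower the exponent. Saturation of the amplitude is a natural candidate, since it is present in threshold elements and in measuring devices.

Ishioka et al. [2] showed that the dichotomous transformation $y={\rm sgn}[x]$ of a Gaussian noise changes an exponent $1<\alpha<2$ into $(\alpha+1)/2$. Choi and Fuchikami [3] considered the general truncation

$$
y(t)=\min\{x_{\max},\max\{x_{\min},x(t)\}\}.\tag{1.1}
$$

For levels $\pm a$ they obtained $f_{\rm c}\propto a^{-2/(\alpha-1)}$ by locating the breakdown of an expansion in $a$, and also by a scaling argument. Neither method gives the spectrum near or above $f_{\rm c}$. They treated asymmetrical truncation for $\alpha<1$; see also [4]. Finally, they simulated two rounds of dichotomizing and averaging. Since $\alpha\mapsto(\alpha+1)/2$ has the fixed point $1$, they concluded that repetition yields $1/f$ noise without tuning.

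Yadav, Ramaswamy and Dhar [5] later derived the output exponent for ${\rm sgn}(x)|x|^b$. Repeated transformations have also been studied as wide random neural networks. There the halving of the roughness exponent by each step nonlinearity is known at fixed depth [6, 7]. Liang and Tran-Bach [8] identified the iterated correlation with the generating function of a branching process, and found its limit in a shrinking window around correlation $1$. To our knowledge, neither a spectral formula uniform in the levels nor the limiting spectrum of the procedure of [3] has been obtained.

The present paper supplies both. In §2 we reduce the power spectral density (PSD) of any memoryless transformation to a mixture of stable densities. In §3 we prove the uniform formula for (1.1). Its consequences for symmetrical and asymmetrical truncation are derived in §4. In §5 we determine the limit of repeated truncation. A summary and discussion follow in §6.

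## §2. Dichotomous and General Transformations

Put $\nu=\alpha-1\in(0,2)$ and $\omega=2\pi f$. The input $x(t)$ is stationary and Gaussian, with zero mean, unit variance and correlation function $R_x(t)=\int S_x(\omega)e^{i\omega t}d\omega$. We assume only that $S_x$ is bounded and that

$$
S_x(\omega)\sim A_\nu|\omega|^{-\alpha}\quad(|\omega|\to\infty),\qquad A_\nu=\frac{\Gamma(1+\nu)}{\pi}\sin\frac{\pi\nu}{2}.\tag{2.1}
$$

The constant fixes the unit of time so that $1-R_x(t)\sim|t|^\nu$. Thus $\omega\to\infty$ is the range $f\gg1/\tau_1$ of [3], where $\tau_1$ is the correlation time. Lorentzian noise, $R_x=e^{-|t|}$, is the basic example with $\alpha=2$.

Throughout, $\sim$ means that the ratio tends to $1$, and $\asymp$ means that it stays between positive constants. The letter $C$ denotes positive constants. To prove a uniform limit, we take an arbitrary sequence of parameters and pass to subsequences.

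Let $\varphi$ be the standard normal density, and $\varphi_c$ the bivariate one with correlation $c$. For square-integrable $y=g(x)$, the Hermite expansion gives the covariance and PSD

$$
R_y(t)=F(R_x(t)),\qquad F(c)=\sum_{k\ge1}b_kc^k,\qquad S_y=\sum_{k\ge1}b_kS_x^{*k},\tag{2.2}
$$

where $b_k=\langle g\,{\rm He}_k\rangle^2/k!\ge0$ and $*k$ denotes $k$-fold convolution. Price's theorem [9] states that $F'(c)=\langle g'(x_1)g'(x_2)\rangle$, the average being taken with $\varphi_c$. For $g={\rm sgn}$ it gives the arcsine law $F(c)=(2/\pi)\arcsin c$ [10].

Let $p_u(\omega)$ be the stable density with characteristic function $e^{-u|t|^\nu}$. The function $p_1$ is continuous and positive, and $p_1(\omega)\sim A_\nu|\omega|^{-\alpha}$. Put $\kappa(u)=p_u(1)/u=u^{-\alpha/\nu}p_1(u^{-1/\nu})$. Then $\kappa$ is continuous and positive on $[0,\infty)$, and for $\omega>0$

$$
p_k(\omega)=k\,\omega^{-\alpha}\kappa(k/\omega^\nu),\qquad\kappa(0)=A_\nu,\qquad\kappa(u)\sim p_1(0)u^{-\alpha/\nu}\quad(u\to\infty).\tag{2.3}
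$$

We shall need

$$
\int_0^\infty\kappa(u)\,du=\frac\nu2,\qquad\int_{-\infty}^\infty\kappa(q^2)\,dq=2\sqrt\pi\,A_{\nu/2}.\tag{2.4}
$$

The first integral follows by substituting $u^{-1/\nu}$. For the second, insert $1-e^{-u|t|^\nu}=\int(1-\cos\omega t)p_u(\omega)d\omega$ into $\int_0^\infty(1-e^{-u|t|^\nu})u^{-3/2}du=2\sqrt\pi|t|^{\nu/2}$. Then use (2.3) and $\int(1-\cos\omega)|\omega|^{-1-\nu/2}d\omega=1/A_{\nu/2}$.

The next lemma is a form of the known local "one big jump" principle (cf. [11]). We include a proof for our hypotheses.

**Lemma 1.** *As $\omega\to\infty$, $S_x^{*k}(\omega)/p_k(\omega)\to1$ uniformly in $k\ge1$.*

*Proof.* The local limit theorem for bounded densities [12, Theorem 4.3.1] gives $k^{1/\nu}S_x^{*k}(k^{1/\nu}v)\to p_1(v)$ uniformly in $v$. This proves the claim when $\delta=k/\omega^\nu$ is bounded below. It also gives $S_x^{*k}\le Ck^{-1/\nu}$.

Suppose now that $\delta\to0$. We must show $S_x^{*k}(\omega)\sim kS_x(\omega)$, and may assume $k\ge2$. Define $\epsilon$ by $1/(2\epsilon)=2+1/\nu$, and put $r=\epsilon\omega$ and $T=S_x1_{[-r,r]}$. Let $Z$ be the sum, and $Z^*$ the largest modulus, of $k-1$ independent variables with density $S_x$. Separating the summand of largest modulus, we have

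$$
S_x^{*k}(\omega)=T^{*k}(\omega)+k\big\langle S_x(\omega-Z)\,1\{|\omega-Z|>\max(Z^*,r)\}\big\rangle .
$$

Since $\delta\to0$, both $Z/\omega$ and $Z^*/\omega$ tend to zero in probability. On the indicated event, $S_x(\omega-Z)/S_x(\omega)$ is bounded. Hence the second term is asymptotic to $kS_x(\omega)\asymp\delta/\omega$.

For the first term choose $\theta$ with $e^{\theta r}=1/\delta$. By symmetry,

$$
\int e^{\theta v}T(v)\,dv\le1+e^{\theta r}r^{-2}\int v^2T(v)\,dv\le1+C/k .
$$

Therefore $\int_{\omega/2}^\infty T^{*i}\le Ce^{-\theta\omega/2}=C\delta^{2+1/\nu}$ for $i\le k$. Split the $k$ summands into two nearly equal groups. One group must contribute at least $\omega/2$, and the density of the other is at most $Ck^{-1/\nu}$. Thus $T^{*k}(\omega)\le Ck^{-1/\nu}\delta^{2+1/\nu}=C\delta^2/\omega$, which is negligible. ∎

Write $N=\omega^\nu$ from now on. By Lemma 1, for any nonnegative coefficients,

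$$
\sum_kb_kS_x^{*k}(\omega)=(1+o(1))\,\omega^{-\alpha}\sum_kkb_k\,\kappa(k/N),\tag{2.5}
$$

with an error bound independent of the $b_k$. The measure $\sum kb_k\delta_k$ has Laplace transform $e^{-\sigma}F'(e^{-\sigma})$, where $\delta_k$ is the unit mass at $k$. The following lemma therefore converts information about $F'$ into information about the PSD.

**Lemma 2.** *Let $M_j$ be positive measures on $[0,\infty)$ whose Laplace transforms $\hat M_j(s)$ converge for every $s>0$. Suppose that $\hat M_j(s)\le Cs^{-\rho}$ for $s\le1$, where $0\le\rho<\alpha/\nu$. Then the limit is the transform of a measure $M$, and:*

*(i) If $r_j\to r\in(0,\infty)$, then $\int\kappa(r_ju)\,dM_j\to\int\kappa(ru)\,dM$.*

*(ii) If $r_j\to\infty$ and $M_j[0,u]\le Ce^{-1/(Cu)}$ for $u\le1$, then $r_j^{\alpha/\nu}\int\kappa(r_ju)\,dM_j\to p_1(0)\int u^{-\alpha/\nu}dM$.*

*Proof.* By the extended continuity theorem [13, §XIII.1], $M_j$ converges vaguely on $[0,\infty)$ to a measure with the limiting transform. We have

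$$
M_j[0,u]\le e\,\hat M_j(1/u),\tag{2.6}
$$

which is at most $Cu^\rho$ for $u\ge1$. Both integrands are at most $Cu^{-\alpha/\nu}$. Summing over dyadic intervals shows that large $u$ contributes uniformly little. In case (ii) the same holds for small $u$. On the remaining compact interval the integrands converge uniformly. ∎

## §3. Truncation with Arbitrary Levels

Let $I=[x_{\min},x_{\max}]$, where either level may be infinite. Denote its length by $w>0$, its distance from the origin by $d$, and its probability by $P=\int_I\varphi$. Put

$$
h=1_I\sqrt\varphi,\qquad\hat h(q)=\int h(x)e^{-iqx}dx .
$$

At high frequency, only pairs of nearby amplitudes inside $I$ should matter, so the Gaussian transition law should act like free diffusion. If $I$ is far from the origin, the pull toward the mean adds a decay rate $d^2/4$. The aim of this section is to make this picture exact for all $I$ at once.

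**Theorem 1.** *For the truncation (1.1), as $\omega\to\infty$,*

$$
S_y(\omega)=(1+o(1))\,\omega^{-\alpha}\int_{-\infty}^\infty\frac{dq}{2\pi}\,|\hat h(q)|^2\,\kappa\!\left(\frac{q^2+d^2/4}{\omega^\nu}\right),\tag{3.1}
$$

*uniformly in $x_{\min}$ and $x_{\max}$.*

*Proof. Step 1: a heat-kernel estimate.* Let $G_\sigma(v)=(4\pi\sigma)^{-1/2}e^{-v^2/4\sigma}$ and

$$
H(\sigma)=\iint h(x_1)h(x_2)G_\sigma(x_1-x_2)\,dx_1dx_2=\int\frac{dq}{2\pi}|\hat h(q)|^2e^{-\sigma q^2}.
$$

Put $h_0=\sqrt{\varphi(d)}$, $\ell=\min\{w,1/(1+d)\}$ and $\tilde h=h_01_Ie^{-(x^2-d^2)/8}\ge h$. Let $\tilde H$ be the double integral with $\tilde h$ in place of $h$. We claim that

$$
H(\sigma)\asymp\tilde H(\sigma)\asymp h_0^2\,\ell\min\{1,\ell/\sqrt\sigma\}\qquad(\sigma>0),\tag{3.2}
$$

with absolute constants.

For the lower bound, $I$ contains an interval of length $\ell/2$ adjacent to its point nearest the origin, and $h\ge e^{-1/2}h_0$ there. This also gives $P\ge h_0^2\ell/C$. For the upper bound, note that $\tilde h\le h_0$ and $\int\tilde h\le Ch_0\ell$. Then use $\int G_\sigma=1$ and $G_\sigma\le C\sigma^{-1/2}$ in turn.

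*Step 2: comparison of Laplace transforms.* Price's theorem gives $F'(c)=\iint_{I\times I}\varphi_c$. Put $c=e^{-\sigma}$ and $\sigma'=2\tanh(\sigma/2)$. Comparing exponents and prefactors, one finds the identity

$$
\varphi_c(x_1,x_2)=\Big(1+\frac{\sigma'}2\Big)\sqrt{\varphi(x_1)\varphi(x_2)}\;e^{-\sigma'(x_1+x_2)^2/16}\,G_{\sigma'}(x_1-x_2).
$$

On $I\times I$ the quantity $Y=(x_1+x_2)^2/4-d^2$ satisfies

$$
0\le Y\le\tfrac12\big[(x_1^2-d^2)+(x_2^2-d^2)\big].
$$

Since $(x^2-d^2)h\le C\tilde h$, (3.2) shows that $Y$ has mean at most $C$ under the probability density $h(x_1)h(x_2)G_{\sigma'}(x_1-x_2)/H(\sigma')$. Jensen's inequality, applied to $e^{-\sigma'Y/4}$, now yields

$$
e^{-C\sigma'}\le\frac{F'(e^{-\sigma})}{(1+\sigma'/2)\,e^{-\sigma'd^2/4}H(\sigma')}\le1\tag{3.3}
$$

for all $I$ and all $\sigma>0$.

*Step 3: passage to the PSD.* Take any sequence of intervals and of frequencies $\omega\to\infty$. Put $L=N+d^2$, $r=L/N$ and $D=H(1/L)$. Define

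$$
M_j=D^{-1}\sum_kkb_k\,\delta_{k/L},
$$

and let $M_j'$ be the image of $D^{-1}|\hat h(q)|^2dq/2\pi$ under $q\mapsto(q^2+d^2/4)/L$. By (2.5), it suffices to prove

$$
\int\kappa(ru)\,dM_j\sim\int\kappa(ru)\,dM_j'.\tag{3.4}
$$

By (3.2),

$$
\hat M_j'(s)=e^{-sd^2/4L}\frac{H(s/L)}{H(1/L)}\le Ce^{-sd^2/4L}\max\{1,s^{-1/2}\},\qquad\hat M_j'(1)\ge e^{-1/4}.\tag{3.5}
$$

These functions are convex. Along a subsequence they therefore converge locally uniformly on $(0,\infty)$, and the limit is nonzero.

Put $s'=2L\tanh(s/2L)$. By (3.3), $\hat M_j(s)\sim\hat M_j'(s')$ for fixed $s$, and $\hat M_j(s)\le2\hat M_j'(s')$ always. Moreover $s'\to s$, and $s/2\le s'\le s$ when $s\le L$. Hence both sequences satisfy the hypotheses of Lemma 2 with $\rho=1/2$ and the same nonzero limit $M$.

If $r$ has a finite limit, Lemma 2(i) gives (3.4). If $r\to\infty$, then eventually $d^2/L\ge1/2$, and $M_j'$ vanishes on $[0,1/8)$. The measure $M_j$ vanishes on $[0,1/L)$. For $1/L\le u\le1$, (2.6) and (3.5) give $M_j[0,u]\le Ce^{-1/(16u)}$. Thus Lemma 2(ii) applies to both sequences and gives (3.4). ∎

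## §4. Symmetrical and Asymmetrical Truncation

We first consider $d^2\ll\omega^\nu$, which includes every symmetrical truncation. Define

$$
\Psi(z)=\frac z{A_\nu}\int_{-\infty}^\infty\frac{dq}{2\pi}\left(\frac{\sin(qz/2)}{qz/2}\right)^2\kappa(q^2),\qquad\Psi(\infty)=1 .
$$

The Fejér kernel concentrates at zero, so $\Psi(z)\to1$ as $z\to\infty$. By (2.4), $\Psi(z)\sim z/z_{\rm c}$ as $z\to0$, where $z_{\rm c}=\sqrt\pi A_\nu/A_{\nu/2}$.

**Theorem 2.** *If $\omega\to\infty$ and $d^2/\omega^\nu\to0$, then, uniformly in the width $w$,*

$$
S_y(\omega)\sim P\,S_x(\omega)\,\Psi\big(w\,\omega^{\nu/2}\big).\tag{4.1}
$$

*Proof.* The function $\log\kappa$ is uniformly continuous, so the term $d^2/4$ in (3.1) may be dropped. Thus

$$
S_y(\omega)\sim\omega^{-\alpha}\sqrt N\int\frac{dq}{2\pi}|\hat h(q\sqrt N)|^2\kappa(q^2).
$$

We may assume that $z=w\sqrt N$ tends to some $z_*\in[0,\infty]$.

If $z_*<\infty$, then $w(1+d)\to0$, so $h/h_0\to1$ uniformly on $I$. Hence $|\hat h(q\sqrt N)|^2/(Pw)$ converges boundedly to $[\sin(qz_*/2)/(qz_*/2)]^2$, read as $1$ if $z_*=0$. Dominated convergence gives (4.1).

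If $z_*=\infty$, then $\ell\sqrt N\to\infty$. The probability measure $|\hat h|^2dq/(2\pi P)$ has characteristic function

$$
1-\frac{\|h(\cdot+v)-h\|_2^2}{2P}\ge1-\frac{h_0^2|v|}{P}\ge1-\frac{C|v|}{\ell},
$$

because $h$ has total variation at most $2h_0$. Under this measure $q/\sqrt N\to0$ in probability. Therefore $S_y\sim P\kappa(0)\omega^{-\alpha}$, as required. ∎

The two branches of (4.1) are

$$
S_y\sim\frac{PwA_{\nu/2}}{\sqrt\pi}\,\omega^{-(\alpha+1)/2}\quad(\omega\ll\omega_{\rm c}),\qquad S_y\sim PA_\nu\,\omega^{-\alpha}\quad(\omega\gg\omega_{\rm c}),
$$

and they intersect at $\omega_{\rm c}=(z_{\rm c}/w)^{2/\nu}$. For levels $\pm a$ the corner frequency is therefore

$$
f_{\rm c}=\frac1{2\pi}\left[\frac{\sqrt\pi\,\Gamma(\alpha)\cos\big(\pi(\alpha-1)/4\big)}{\Gamma\big((\alpha+1)/2\big)\;a}\right]^{2/(\alpha-1)}.\tag{4.2}
$$

This proves the scaling law of [3] and determines its constant.

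For $\alpha=2$ we have $\kappa(u)=1/[\pi(1+u^2)]$. Use $1/[q^2(1+q^4)]=q^{-2}-q^2/(1+q^4)$ and take residues. The result is

$$
\Psi=1-\frac{1-e^{-\zeta}(\cos\zeta-\sin\zeta)}{2\zeta},\qquad\zeta=2\sqrt{f/f_{\rm c}},\qquad f_{\rm c}=\frac1{\pi a^2}.\tag{4.3}
$$

A function of similar type is familiar from diffusion noise [14].

Next let $I$ be far from the origin, so that $1\ll\omega^\nu\ll d^2$. By (2.3) and (3.1),

$$
S_y(\omega)\sim p_1(0)\int\frac{dq}{2\pi}\frac{|\hat h(q)|^2}{(q^2+d^2/4)^{\alpha/\nu}},
$$

which does not depend on $\omega$. Asymmetry thus creates a second corner at $\omega\asymp d^{2/\nu}$. The complete picture is as follows.

| Frequency range | Output exponent |
|---|---|
| $1\ll\omega\ll d^{2/\nu}$ | $0$ |
| $(1+d)^{2/\nu}\ll\omega\ll\omega_{\rm c}$ | $(\alpha+1)/2$ |
| $\omega\gg\max\{(1+d)^{2/\nu},\omega_{\rm c}\}$ | $\alpha$ |

The middle range exists precisely when $w(1+d)\ll1$.

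The asymmetrical dichotomous transformation $y={\rm sgn}[x-d]$, $d\ge0$, is also covered. Take $I=[d,d+w]$, multiply the truncated signal by $2/w$, and let $w\to0$ at fixed $\omega$. The centered signals converge in mean square, so the $b_k$ converge in $\ell^1$, while the $S_x^{*k}$ are uniformly bounded. Also $|\hat h|^2/w^2\to\varphi(d)$ boundedly. Since (3.1) is uniform, we obtain

$$
S_y(\omega)\sim4\varphi(d)\,\omega^{-\alpha}\int\frac{dq}{2\pi}\,\kappa\!\left(\frac{q^2+d^2/4}{\omega^\nu}\right)\tag{4.4}
$$

uniformly in $d$. For $\alpha=2$ the right side equals $\dfrac{2\varphi(d)}{\pi\omega}\,{\rm Im}\,(d^2/4-i\omega)^{-1/2}$.

## §5. Construction of $1/f$ Noise by Repeated Truncation

By *exact re-Gaussianization* we mean replacing a signal by the Gaussian noise of zero mean and unit variance with the same normalized correlation function. This corresponds to averaging infinitely many independent copies. We consider three procedures. Each step of each procedure replaces the correlation $c$ by $\Phi(c)$, where $\Phi$ is a nonlinear power series with nonnegative coefficients, $\Phi(0)=0$ and $\Phi(1)=1$. Put $\lambda=\Phi'(0)\in(0,1)$ and $\mu=\Phi'(1)$.

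**(A)** Apply ${\rm sgn}[x-d]$ and re-Gaussianize exactly. With $Q=\int_d^\infty\varphi$, Price's theorem gives

$$
\Phi'(c)=\frac{e^{-d^2/(1+c)}}{2\pi Q(1-Q)\sqrt{1-c^2}},\qquad\lambda=\frac{\varphi(d)^2}{Q(1-Q)}.\tag{5.1}
$$

**(B)** Truncate at $\pm a$ and re-Gaussianize exactly. With $V=\langle\min(x^2,a^2)\rangle$, we have $\lambda=P^2/V$ and $\mu=P/V$.

**(C)** Apply ${\rm sgn}[x]$ once. Then, at each step, average $m$ independent copies and take the sign, where $m\ge3$ is odd. This is the procedure simulated in [3], with $m=5$.

In (C) each step takes the majority of $m$ signs. The law of a pair of symmetric signs is determined by their correlation, so $\Phi$ is the noise stability polynomial of the majority function [15, Chap. 2]. Its coefficients are sums of squared Fourier coefficients. It is odd, and

$$
\mu=m\,2^{1-m}\binom{m-1}{(m-1)/2},\qquad\lambda=\mu^2/m .
$$

For example, $\Phi(c)=(45c+10c^3+9c^5)/64$ when $m=5$.

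After $n$ steps the correlation function is $F_n(R_x(t))$, where $F_n=\Phi^n\circ F_0$ and $\Phi^n$ is the $n$th iterate. Here $F_0(c)=c$ in (A) and (B), and $F_0(c)=(2/\pi)\arcsin c$ in (C). Let $S_n$ be the corresponding PSD.

The recursion $\alpha\mapsto(\alpha+1)/2$ describes $\omega\to\infty$ at fixed $n$. Convergence of the spectrum concerns the opposite order of limits, and there the loss factor $\lambda$ per step also matters.

**Theorem 3.** *In each procedure, $\lambda^{-n}S_n(\omega)$ increases to a limit $S_\infty(\omega)$. Below, $\Pi$ denotes a positive continuous function of period $1$, which depends on the procedure and on $\alpha$.*

*In (A), with $\gamma=\log_2(1/\lambda)$,*

$$
S_\infty(\omega)\sim\frac{(\log\omega)^{\gamma-1}}{\omega}\,\Pi(\log_2\log\omega).\tag{5.2}
$$

*In (B) put $\Lambda=\mu$, and in (C) put $\Lambda=\mu^2$. Let $\eta=\log(1/\lambda)/\log\Lambda$. If $\nu\eta<1$, then*

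$$
S_\infty(\omega)\sim\omega^{-\beta}\,\Pi(\log_\Lambda\omega^\nu),\qquad\beta=1-(\alpha-1)\eta<1.\tag{5.3}
$$

*The condition $\nu\eta<1$ always holds in (C), and holds in (B) whenever $\alpha\le2$.*

*The same formulas hold for $\lambda^{-n}S_n(\omega)$ as $n,\omega\to\infty$, provided that $\log\omega=o(2^n)$ in (A) and $\omega^\nu=o(\Lambda^n)$ in (B) and (C).*

The proof uses the Koenigs and Böttcher coordinates of iteration theory [16]. The function $K$ below is classical for branching processes [17, Chap. I], where periodic factors of this kind are also well known [18].

*Proof. Step 1: existence of the limit.* For $0<c<1$ the ratio $\Phi(c)/c$ is increasing and less than $1$, so $c_i=\Phi^i(c)$ decays geometrically. Since $\Phi(c_i)/(\lambda c_i)=1+O(c_i)$, the limit

$$
K(c)=\lim_{n\to\infty}\lambda^{-n}\Phi^n(c)
$$

is finite. It satisfies Schröder's equation $K(\Phi(c))=\lambda K(c)$.

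The series $\Phi^{n+1}-\lambda\Phi^n$ has nonnegative coefficients. Hence $K(c)=c+\cdots$ has nonnegative coefficients, and the coefficients of $\lambda^{-n}F_n$ increase to those of $F_\infty=K\circ F_0=\sum q_kc^k$. By monotone convergence,

$$
\lambda^{-n}S_n\uparrow S_\infty=\sum_kq_kS_x^{*k}.\tag{5.4}
$$

*Step 2: procedure (A).* Use the coordinate $v=-\log(1-c)$. By (5.1), the derivative of $\Phi$ in this coordinate is

$$
\frac{(1-c)\Phi'(c)}{1-\Phi(c)}=\frac12+O(e^{-v}).
$$

The inverse map $T$ therefore satisfies $T(v)>v$, $T'(v)=2+O(e^{-v})$ and $T(v)=2v+O(1)$. In particular, $T(v)\ge3v/2$ on some half-line $v\ge v_0$.

On this half-line the functions $2^{-n}T^n$ converge uniformly, and so do their derivatives $\prod_{i<n}\frac12T'(T^i(v))$. The limit $\Xi$ is continuously differentiable, and

$$
\Xi(T(v))=2\Xi(v),\qquad\Xi(v)=v+O(1),\qquad\Xi'>0,\qquad\Xi'(v)\to1 .
$$

Define $J$ by $J(\Xi(v))=K(1-e^{-v})$. Then $J'$ is positive and continuous, and Schröder's equation becomes $J(2\xi)=2^\gamma J(\xi)$. Consequently

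$$
J(\xi)\asymp\xi^\gamma,\qquad J'(\xi)=\xi^{\gamma-1}\Pi_0(\log_2\xi),
$$

with $\Pi_0$ positive, continuous and of period $1$. In particular $J'(\xi+O(1))\sim J'(\xi)$. Differentiating the definition of $J$, we get

$$
K'(e^{-\sigma})\sim\sigma^{-1}J'(\log(1/\sigma))\qquad(\sigma\to0).
$$

Put $D=NJ'(\log N)$. The Laplace transform of $D^{-1}\sum kq_k\delta_{k/N}$ tends to $1/s$. For $s\le1$ it is at most $Cs^{-1}(1+\log(1/s))^{|\gamma-1|}$. So Lemma 2(i) applies, with $M$ equal to Lebesgue measure. By (2.4) and (2.5),

$$
S_\infty(\omega)\sim\frac{\nu}{2\omega}J'(\nu\log\omega),
$$

which is (5.2).

*Step 3: procedures (B) and (C).* In both cases $\mu-\Phi'(c)=O(\sqrt{1-c})$. In (C) this holds because $\Phi$ is a polynomial. In (B) the left side is ${\rm Prob}(|x_1|\le a<|x_2|)/V$, and the estimate follows from $x_2=cx_1+\sqrt{1-c^2}\,z$ with $z$ an independent normal variable.

Put $\psi(\sigma)=-\log\Phi(e^{-\sigma})$. The estimate just proved, the bound $\psi(\sigma)\ge\sigma$ and Jensen's inequality give

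$$
\mu\sigma e^{-C\sqrt\sigma}\le\psi(\sigma)\le\mu\sigma .
$$

Thus $\psi^i(s\mu^{-i})$ decreases in $i$. Multiplying the lower bounds along the orbit shows that its limit $W(s)$ is at least $se^{-C\sqrt s}>0$. Schröder's equation then gives

$$
\lambda^iK(e^{-s/\mu^i})=K\big(e^{-\psi^i(s/\mu^i)}\big)\to K(e^{-W(s)}),
$$

and convexity makes the convergence locally uniform in $s>0$. In (C) we also have $-\log F_0(e^{-\sigma})\sim(2/\pi)\sqrt{2\sigma}$. In both cases, therefore,

$$
U(s)=\lim_{i\to\infty}\lambda^iF_\infty(e^{-s/\Lambda^i})\tag{5.5}
$$

exists, is finite and positive, and satisfies $U(\Lambda s)=\lambda U(s)$. By monotonicity, $F_\infty(e^{-\sigma})\asymp\sigma^{-\eta}$ for $\sigma\le1$.

Let $M_i=(\lambda/\Lambda)^i\sum kq_k\delta_{k/\Lambda^i}$. Its Laplace transform is minus the $s$-derivative of the $i$th function in (5.5). The limit $U$ is itself a Laplace transform, hence smooth. Convexity then gives $\hat M_i\to-U'$, and for $s\le1$

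$$
\hat M_i(s)\le\frac2s\,\lambda^iF_\infty(e^{-s/(2\Lambda^i)})\le Cs^{-1-\eta}.
$$

Since $1+\eta<\alpha/\nu$, Lemma 2 applies. The limit $M$ is nonzero and obeys $\hat M(\Lambda s)=\Lambda^{-1-\eta}\hat M(s)$.

Write $N=\xi\Lambda^i$ with $1\le\xi<\Lambda$, and pass to subsequences on which $\xi$ converges. By (2.5),

$$
S_\infty(\omega)\sim\omega^{-\alpha}N^{1+\eta}\,\Pi_1(\xi),\qquad\Pi_1(\xi)=\xi^{-1-\eta}\int\kappa(u/\xi)\,dM(u).
$$

The function $\Pi_1$ is positive and continuous. The scaling of $M$ gives $\Pi_1(\Lambda\xi)=\Pi_1(\xi)$. This is (5.3).

*Step 4: finite $n$.* From $K(F_n)=\lambda^nF_\infty$ we obtain

$$
\lambda^{-n}F_n'(c)=\frac{F_\infty'(c)}{K'(F_n(c))},\qquad F_n(c)\le\lambda^nF_\infty(c),\qquad K'\ge K'(0)=1 .
$$

For $c=e^{-s/N}$ with fixed $s$, the quantity $\lambda^nF_\infty(c)$ is of order $(2^{-n}\log N)^\gamma$ in (A), and $(N/\Lambda^n)^\eta$ in (B) and (C). It tends to zero in the stated ranges. Replacing $F_\infty$ by $\lambda^{-n}F_n$ therefore preserves the limits and the upper bounds of the Laplace transforms in Steps 2 and 3. The same asymptotics follow.

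*Step 5: the condition $\nu\eta<1$.* In (B) and (C), $\Phi$ is odd, so $\mu\ge\lambda+3(1-\lambda)$. If $\lambda>1/2$, then $\lambda\mu\ge\lambda(3-2\lambda)>1$. This gives $\eta<1$ in (B) and $\eta<1/2$ in (C), which suffices. It remains to check that $\lambda>1/2$.

In (C), replacing $m$ by $m+2$ multiplies $\lambda$ by $m(m+2)/(m+1)^2<1$, and $\lambda\to2/\pi$ by Stirling's formula. Hence $\lambda>2/\pi$.

In (B), $V\le a^2$ and $V\le\langle xy\rangle=P$, so $\lambda\ge\max\{P^2/a^2,P\}$. For $a\le0.7$ we have $P/a\ge\sqrt{2/\pi}\,(1-a^2/6)>0.73$. For $a\ge0.7$ we consequently have $P>0.51$. Either bound gives $\lambda>1/2$. ∎

We now compare Theorem 3 with the proposal of [3].

For ${\rm sgn}[x]$ with exact re-Gaussianization, $\lambda=2/\pi$, and

$$
S_\infty(\omega)\asymp\frac1{\omega\,(\log\omega)^{2-\log_2\pi}},\qquad2-\log_2\pi=0.348\ldots\tag{5.6}
$$

for every input exponent. The power of $\omega$ is the one predicted in [3], but $\omega S_\infty(\omega)\to0$.

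With finitely many signals the power itself changes. For $m=5$ and $\alpha=2$,

$$
\beta=2-\frac{\log5}{2\log(15/8)}=0.719\ldots\tag{5.7}
$$

Larger groups help only slowly, since $1-\beta\sim\nu\log(\pi/2)/\log m$ as $m\to\infty$.

At fixed $n$ in (C), $F_n'(c)\sim\mu^nF_0'(c)$ as $c\to1$. Lemma 2 then gives $S_n(\omega)\sim\mu^nS_0(\omega)$, so the exponent at the highest frequencies remains $(\alpha+1)/2$ after every step. The slope near $5/4$ observed in [3] with five signals is thus an effective slope over a finite range.

A $1/f$ limit can nevertheless be reached. In (5.1), $\lambda$ is continuous in $d$, equals $2/\pi$ at $d=0$, and tends to $0$ as $d\to\infty$. Hence $\lambda=1/2$ at some threshold $d_*$; evaluating (5.1) gives $d_*\approx0.81$ standard deviations. By (5.2), procedure (A) yields $S_\infty(\omega)\asymp1/\omega$ if and only if $\lambda=1/2$.

## §6. Summary and Discussions

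For Gaussian noise with $1<\alpha<3$, eq. (3.1) gives the truncated spectrum uniformly in both levels. It depends on the input only through the power law (2.1). The width of the window sets the corner frequency (4.2), and its distance from the mean sets a second corner, below which the output is white.

Repeated truncation reflects a competition between two factors. Each step multiplies weak correlations by $\lambda$ and compresses the short-time structure. For (B) and (C) the compression is by a fixed factor, and the balance gives a power law with $\beta<1$. Symmetrical truncation therefore produces exponents below unity from inputs with exponents above unity, over a frequency range that grows exponentially with $n$. For (A) the logarithm of the frequency scale is doubled at each step, and the balance gives $1/f$ times a power of $\log f$. That power vanishes only when $\lambda=1/2$, so some tuning is needed after all.

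For Lorentzian input, (5.4) reads $S_\infty(\omega)=\sum_kq_k\,k/[\pi(k^2+\omega^2)]$. This is a superposition of relaxation spectra of McWhorter type [1], whose weights are generated by Schröder's equation instead of being assumed.

We have not treated $\alpha\le1$, or procedure (B) when $\nu\eta\ge1$. The rate of the error in (3.1) cannot be specified without a rate in (2.1). We also leave open the amplitude of the periodic factors in Theorem 3, including whether they can be constant.
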